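# Existence of NUT Black Holes in Einstein-Maxwell-scalar-Gauss-Bonnet Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article we prove that four-dimensional Einstein-Maxwell theory, with a scalar coupled linearly to the Gauss-Bonnet and Maxwell invariants, has NUT black holes with scalar hair. Earlier constructions were numerical or formal. Let $\alpha$ be the Gauss-Bonnet coupling, $N$ the NUT charge, $\kappa$ the surface gravity and $4\pi b_H^2$ the horizon area. For $|N|\kappa\le 1/4$, we show that the electrically neutral branch exists precisely when
$$96\alpha^2\left(1+\sqrt{1-4N^2\kappa^2}\right)<b_H^4 .$$
The proof is non-perturbative and uses an invariant region of the radial equations. We then construct analytic families of charged solutions at strong Gauss-Bonnet coupling, at arbitrary non-extremal charges, and at strong scalar-Maxwell coupling. We also find an exact formula for the scalar charge.

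## I. Introduction

The Taub-NUT geometry and its charged extension [1] are the simplest spacetimes with a magnetic type of mass, and their Euclidean sections supply basic gravitational instantons [2]. They are stationary but not static, and their field equations still reduce to ordinary differential equations. This makes them useful in the study of extended theories of gravity.

In scalar-Gauss-Bonnet gravity, static hairy black holes were found numerically for the dilatonic coupling [3] and the linear coupling [4], and as formal series in the coupling [4,5]. Regularity at the horizon imposes a minimum size on them. Hunter and Smith added a non-minimally coupled Maxwell field [6], which gives the Einstein-Maxwell-scalar-Gauss-Bonnet (EMsGB) theory considered here.

Neutral NUT solutions with the linear coupling were computed by Brandelet, Brihaye, Delsate and Ducobu [7], who located the maximal coupling numerically. Butler and Ghezelbash studied the charged case numerically [8]. Scalarized NUT solutions for other coupling functions, also numerical, appear in [9,10]. In all of these works the horizon is joined to infinity by numerical integration or by a truncated series. We know of no existence proof, even for the static solution of [4].

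Here we give such a proof. Theorem 1 shows that, for neutral solutions with $|N|\kappa\le1/4$, the horizon regularity condition is also sufficient for global existence along the whole branch that starts at Taub-NUT. For $N=0$ it establishes the black holes of [4] at every radius above the minimum. Theorems 2–4 give charged solutions. The strategy of combining local series with a priori bounds follows the existence proofs for Einstein-Yang-Mills black holes [11]. The new ingredient is a set of bounds that keeps the Gauss-Bonnet equations from degenerating.

Section II reviews the geometry and the theory, and section III gives the field equations. In section IV we treat the horizon, infinity and the region between them. Section V contains the existence theorems and section VI our conclusions. One inequality is proved in appendix A.

## II. Charged Taub-NUT Geometry and EMsGB Theory

### A. Charged Taub-NUT Geometry

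We consider metrics of the form
$$ds^2=-a^2(dt+2N\cos\theta\,d\varphi)^2+d\rho^2+b^2(d\theta^2+\sin^2\theta\,d\varphi^2),\tag{1}$$
where $a$ and $b$ depend on $\rho$. A dot denotes $d/d\rho$. The Einstein-Maxwell solution with mass $M$, electric charge $Q$ and magnetic charge $Q_m$ is
$$b^2=r^2+N^2,\qquad a^2b^2=r^2-2Mr-N^2+\tfrac14(Q^2+Q_m^2),\qquad d\rho=dr/a .\tag{2}$$
It has a non-extremal horizon at the larger zero $r_H$ of $a^2b^2$ when
$$M^2+N^2>\tfrac14(Q^2+Q_m^2),\qquad\text{with } M>0\text{ if }N=0.\tag{3}$$
For $Q=Q_m=0$ we have $\kappa=1/(2r_H)$, so $|N|\kappa\le1/4$ corresponds to $|N|\le4M/3$. Every metric (1) with $N\neq0$ has the usual Misner string, and we use the term "black hole" with this understanding.

### B. Einstein-Maxwell-scalar-Gauss-Bonnet Theory

The action is [6,8]
$$I=\frac1{16\pi}\int d^4x\sqrt{-g}\left\{\tfrac12R-\tfrac12(\partial\phi)^2+\alpha\phi\,\mathcal G-\tfrac18hF_{\mu\nu}F^{\mu\nu}\right\},\qquad h=1+8\beta\phi,\tag{4}$$
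where $\mathcal G$ is the Gauss-Bonnet invariant. The field equations are
$$\Box\phi+\alpha\mathcal G=\beta F^2,\qquad dF=0,\qquad d(h\,{*F})=0,\tag{5}$$
$$G^\mu{}_\nu+2\alpha\,\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}R^{\nu_2\nu_3}{}_{\mu_2\mu_3}\nabla_{\mu_1}\nabla^{\nu_1}\phi=T^\mu{}_\nu,\tag{6}$$
with
$$T_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi-\tfrac12g_{\mu\nu}(\partial\phi)^2+\tfrac h2\left(F_{\mu\sigma}F_\nu{}^\sigma-\tfrac14g_{\mu\nu}F^2\right).$$

We use the frame $e^0=a(dt+2N\cos\theta\,d\varphi)$, $e^1=d\rho$, $e^2=b\,d\theta$, $e^3=b\sin\theta\,d\varphi$, and take
$$\phi=\phi(\rho),\qquad F=\frac{D(\rho)}{hb^2}\,e^1\wedge e^0-\frac{P(\rho)}{b^2}\,e^2\wedge e^3 .\tag{7}$$
For the potential $V(dt+2N\cos\theta\,d\varphi)$ used in [8], the fluxes are $D=hb^2\dot V/a$ and $P=2NV$.

## III. Construction of Field Equations

### A. Scalar Field

Set $H_a=\dot a/a$, $H_b=\dot b/b$ and $\omega=Na/b^2$. The sectional curvatures of the planes $(23)$, $(02)$, $(12)$ and $(01)$ are, respectively,
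$$k_1=\frac1{b^2}-H_b^2+3\omega^2,\quad k_2=-H_aH_b-\omega^2,\quad k_3=-\frac{\ddot b}b,\quad k_4=-\frac{\ddot a}a .\tag{8}$$
The planes $(03)$ and $(13)$ also have curvatures $k_2$ and $k_3$. The remaining non-zero curvature components have four distinct indices and are multiples of $m=\omega(H_a-H_b)$. The Gauss-Bonnet invariant is
$$\mathcal G=8(k_1k_4+2k_2k_3-6m^2)=-\frac{8\dot W}{ab^2},\qquad W=ab^2(H_ak_1-2\omega^2H_b).\tag{9}$$
With
$$U=\frac14\left(\frac{D^2}h+hP^2\right),\qquad U_\phi=\frac{\partial U}{\partial\phi}=2\beta\left(P^2-\frac{D^2}{h^2}\right),$$
the scalar equation becomes
$$\frac d{d\rho}\left(ab^2\dot\phi-8\alpha W\right)=\frac{aU_\phi}{b^2}.\tag{10}$$

### B. Electric and Magnetic Fluxes

The Maxwell equations are
$$\dot D=-2\omega hP,\qquad \dot P=2\omega D/h .\tag{11}$$
The NUT charge therefore mixes the two fluxes. In particular, for $N\ne0$ a constant $D$ forces $P=D=0$. Equation (19) of [8] takes $D$ to be constant, so we do not use the reduced equations of that paper.

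### C. Einstein Field Equations

The Hessian of $\phi$ is diagonal, with eigenvalues $H_a\dot\phi$, $\ddot\phi$, $H_b\dot\phi$, $H_b\dot\phi$. Hence (6) is diagonal as well. In terms of
$$X=1-8\alpha\ddot\phi,\qquad Y=1-8\alpha H_a\dot\phi,\qquad Z=1-8\alpha H_b\dot\phi,$$
its radial, time and angular components are
$$k_1Y+2k_2Z=U/b^4-\tfrac12\dot\phi^2,\tag{12}$$
$$k_1X+2k_3Z=U/b^4+\tfrac12\dot\phi^2,\tag{13}$$
$$k_2X+k_3Y+k_4Z=-U/b^4+\tfrac12\dot\phi^2.\tag{14}$$

Equations (10), (13) and (14) are the Euler-Lagrange equations, at fixed $D$ and $P$, of
$$\mathcal L=a+2b\dot a\dot b+a\dot b^2+\frac{N^2a^3}{b^2}-\frac12ab^2\dot\phi^2+8\alpha\dot\phi W-\frac{aU}{b^2}.$$
Its neutral part is the reduced Lagrangian of [9], written for a linear coupling. By (11), $U_D\dot D+U_P\dot P=0$, so the energy of $\mathcal L$ is conserved. Up to sign, this energy is $ab^2$ times the difference of the two sides of (12). It vanishes at a regular horizon, so the constraint (12) then holds everywhere.

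Equations (13), (14) and (10), the last divided by $ab^2$, are linear in $(k_3,k_4,\ddot\phi)$. Their determinant is $2\Delta$, where
$$\Delta=Z^2+128\alpha^2k_1k_2Z-32\alpha^2k_1^2Y .\tag{15}$$
The main task is to show that $\Delta$ does not vanish.

## IV. Method

We call a solution on $0\le\rho<\infty$ a *black hole* if the following conditions hold.

1. Near $\rho=0$, the functions $a/\rho,b,\phi,D,P$ are analytic in $\rho^2$, with $\kappa=\dot a(0)>0$ and $b_H=b(0)>0$.
2. We have $a,b>0$ for $\rho>0$ and $\Delta\ne0$ for $\rho\geq0$. Also $h>0$, unless the solution is *neutral*, meaning $D=P=0$.
3. As $\rho\to\infty$, we have $\dot b\to1$ and finite limits
$$\left(a,\ \phi,\ b(1-\dot b^2),\ b^2\dot\phi,\ D,\ P\right)\to(1,\ 0,\ 2M,\ -\Sigma,\ Q,\ Q_m).\tag{16}$$

Here $\Sigma$ is the scalar charge. By condition 1, the fields extend analytically through the horizon in the coordinates given by $dr=a\,d\rho$ and $dv=dt+d\rho/a$.

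Rescaling $t$ multiplies $a$ by a constant and divides $N$ by the same constant. It can be used to set $a(\infty)=1$, and it leaves invariant the two parameters
$$\nu=N\kappa,\qquad \lambda=96\alpha^2/b_H^4 .$$
We refer to $(\alpha,\beta,b_H,\nu,\phi_H,D_H,P_H)$ as the *data*.

### A. Near Horizon Limit

At $\rho=0$ we have $Z=1$, $Y=X=X_H$, $k_2=k_3$, $k_1=b_H^{-2}$ and $m=\nu/b_H^2$. Put $e=U_H/b_H^2$. Equations (13) and (14) give
$$2b_H^2k_3=e-X_H,\qquad b_H^2k_4=X_H^2-eX_H-e.$$
The scalar equation then becomes a quadratic equation for $\ddot\phi_H$,
$$2b_H^4\ddot\phi_H+4\alpha\left(3X_H^2-4eX_H+e^2-2e-12\nu^2\right)=U_\phi .\tag{17}$$
The derivative of the left side with respect to $\ddot\phi_H$ is $2b_H^4\Delta_H$, where $\Delta_H=1+\frac23\lambda e-\lambda X_H$. At a root, $\Delta_H^2=\Gamma$, where
$$\Gamma=1-2\lambda\left(1-\frac{2e}3-\frac{4\alpha U_\phi}{b_H^4}\right)+\lambda^2\left(4\nu^2+\frac{2e}3+\frac{e^2}9\right).\tag{18}$$
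The neutral case of this horizon condition is in [7,9], and the static electric case is in [6].

**Lemma 1.** *If $\Gamma>0$, and $h_H>0$ in the charged case, the data determine exactly one local solution with condition 1 and $\Delta_H>0$, up to rescaling of $t$. It depends analytically on the data.*

*Proof.* The root of (17) with $\Delta_H=\sqrt\Gamma$ is simple, so it is analytic in the data, including at $\alpha=0$. Set $\kappa=1$ and
$$\mathbf v=(\dot a,\ b,\ \phi,\ D,\ P,\ a/\rho,\ \dot b/\rho,\ \dot\phi/\rho).$$
The equations take the form $\rho\dot{\mathbf v}=f(\rho^2,\mathbf v)$, with $f$ analytic and $f(0,\mathbf v_H)=0$. The first five components of $f$ vanish identically at $\rho=0$. The last three are $\dot a-a/\rho$, $\ddot b-\dot b/\rho$ and $\ddot\phi-\dot\phi/\rho$.

Let $\mathcal J$ be the Jacobian of $(\ddot b,\ddot\phi)$ with respect to $(\dot b/\rho,\dot\phi/\rho)$ at the horizon. There (13) involves only the first pair. The scalar equation, with $k_4$ eliminated by (14), is symmetric under exchange of the two pairs. Linearizing these two equations gives covectors with $\ell_1\mathcal J=0$ and $\ell_2\mathcal J=-\ell_2$. They are independent because $\Delta_H\ne0$. Thus the block triangular matrix $\partial_{\mathbf v}f$ has only the eigenvalues $0,-1,-2$.

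The rest is the classical Briot-Bouquet argument [12]. Put $\rho^2=\epsilon\zeta$ and write
$$\mathbf v-\mathbf v_H=(2\zeta\partial_\zeta)^{-1}f(\epsilon\zeta,\mathbf v)$$
in the space of absolutely summable power series without constant term. At $\epsilon=0$, the linearization acts on the $n$th coefficient as $1-(2n)^{-1}\partial_{\mathbf v}f$, and so has a bounded inverse. The analytic implicit function theorem gives existence and analytic dependence. The same matrices fix the Taylor coefficients recursively, which gives uniqueness. ∎

### B. Asymptotic Limit

**Lemma 2.** *Suppose that a solution satisfies conditions 1 and 2, that $\dot b\to1$, and that the six quantities in (16) converge, with $a(\infty)>0$ and, in the charged case, $h(\infty)>0$. Then they are analytic in $x=1/b$ at $x=0$, and $\Delta\to1$. If $h>0$ on $[0,\infty]$, the same holds for all nearby data, and the limits are analytic in the data.*

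*Proof.* Write $\mathfrak m=b(1-\dot b^2)$ and $j=b^2\dot\phi$. Then
$$H_b=x\sqrt{1-\mathfrak mx},\quad \omega=Nax^2,\quad\dot\phi=jx^2,\quad k_1=\mathfrak mx^3+3N^2a^2x^4 .$$
In this proof, $O(x^n)$ means $x^n$ times an analytic function of $(x,a,\phi,\mathfrak m,j,D,P)$. The constraint (12) reads
$$H_a(2H_bZ+8\alpha\dot\phi k_1)=k_1+\tfrac12\dot\phi^2-Ux^4-2\omega^2Z,$$
so $H_a=\frac12\mathfrak mx^2+O(x^3)$. Hence $\Delta=1+O(x^3)$, and $k_2,k_3,k_4,m,\ddot\phi$ are all $O(x^3)$.

Equations (13) and (10) now give $k_1+2k_3=O(x^4)$ and $\ddot\phi+2H_b\dot\phi=O(x^4)$. Therefore
$$\dot{\mathfrak m}=b^2\dot b\,(k_1+2k_3-3\omega^2),\qquad dj/d\rho=b^2(\ddot\phi+2H_b\dot\phi)$$
are $O(x^2)$, as are $\dot a,\dot\phi,\dot D,\dot P$. Since $\dot x=-x^2\sqrt{1-\mathfrak mx}$, the six quantities obey a system in $x$ that is regular and analytic at $x=0$. This proves the first claim.

For the second claim, use Lemma 1 near the horizon. Then use analytic dependence for regular systems, first on a compact $\rho$-interval and then on a compact interval $0\le x\le x_0$. ∎

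In particular, every black hole has $\Delta>0$ and is determined by its data.

### C. Invariant Region

In this subsection the solution is neutral, and
$$\alpha\ne0,\qquad|\nu|\le\tfrac14,\qquad \lambda Y_*<1,\qquad Y_*=1+\sqrt{1-4\nu^2}.\tag{19}$$
Note that $1+\sqrt3/2\le Y_*\le2$ and $Y_*^2-4\nu^2=2Y_*(Y_*-1)$. Equation (17) becomes
$$X_H-1=\tfrac\lambda2(X_H^2-4\nu^2).\tag{20}$$
Comparing the two sides at $1$ and at $Y_*$ shows that the smaller root, which has $\Delta_H>0$, lies in $(1,Y_*)$.

We introduce the dimensionless variables
$$q=\dot b,\quad w=-\frac{8\alpha\dot\phi}b,\quad A=bH_a,\quad\Omega=b^2\omega^2,\quad\gamma=\frac{b^4}{64\alpha^2},\quad \hat m=b^2m,$$
$$K=b^2k_1=1-q^2+3\Omega,\quad\tau=\tfrac12\gamma w^2,\quad y=Y-1=wA,\quad z=Z-1=wq,$$
and the combinations
$$p=q-\tfrac12wK,\qquad u=p^2,\qquad S=\frac{2\kappa bp}a,\qquad J=S^2(1-u).$$
Here $2bp$ is the momentum conjugate to $a$, so its derivative contains no second derivatives.

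The constraint (12) and the integral of (10), with $W(0)=\kappa$, are
$$2(Aq+\Omega)Z=KY+\tau,\tag{21}$$
$$\kappa b/a=\gamma w+AK-2\Omega q .\tag{22}$$
Equation (21) can be written as $2Ap=K+\tau-2\Omega Z-2yq^2$. With (22) and the definitions, this gives
$$S=\gamma w(q+p)+K(K-2\Omega Z-2yq^2)-4\Omega qp,\qquad \Omega=\frac{4\nu^2u}{S^2}.\tag{23}$$

Equation (13) is equivalent to
$$\frac{d(2bp)}{d\rho}=K+2q^2-\tau-6\Omega(y-z).\tag{24}$$
Together with (21), it yields
$$bp\,\dot S/S=Yq^2-\tau+\Omega(1-3y+4z),\tag{25}$$
$$2b\dot p=1-u+(q-p)^2-\tau+3\Omega(1-2y+2z).\tag{26}$$
Consequently $E=bp(1-u)\dot J/J$ satisfies
$$E=(1-u)(2Yq^2-u)-u(q-p)^2-\tau(2-3u)-\Omega n,\tag{27}$$
where $n=5u-2+6y(1-2u)+z(14u-8)$.

Next, (12)–(14) give
$$b^2k_2=-\frac{\tau+KY}{2Z},\quad b^2k_3=\frac{\tau-KX}{2Z},\quad b^2k_4=\frac\tau Z+\frac{KY^2}{Z^2}+(X-Y)\frac{\tau+2KY}{2Z^2}.\tag{28}$$
The scalar equation is $X=1-y-2z+8\alpha^2\mathcal G$. Substituting (28) in (15) and in this equation, we find
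$$\Delta=Z^2-\tfrac12w^2K-\frac{3K^2Y}{2\gamma},\tag{29}$$
$$\Delta X=Z^2(1-y-2z)+\tfrac12w^2K(z-y)-\frac{\tau^2+12Z^2\hat m^2}{2\gamma}.\tag{30}$$
Finally, differentiating the definitions of $Y$ and $Z$ gives
$$bw\dot Y=(X-Y)y-w^2b^2k_4,\qquad bw\dot Z=(X-Z)z-w^2b^2k_3.\tag{31}$$

**Lemma 3.** *Under (19), the solution of Lemma 1 exists for all $\rho>0$, has $\Delta\ge1-\lambda Y_*$, and satisfies*
$$w>0,\qquad0<q<1,\qquad z<\tfrac25,\qquad Y<Y_*,\qquad J>1.\tag{32}$$

*Proof.* **Step 1: entry into the region.** As $\rho\to0$,
$$q\simeq\frac{X_H\rho}{2b_H},\qquad w\simeq\frac{(X_H-1)\rho}{b_H},\qquad p\simeq\frac\rho{2b_H},\qquad S,J\to1.$$
By (20), $2\tau/q^2\to3y_H(1-4\nu^2/X_H^2)$, where $y_H=X_H-1\in(0,1)$. Hence
$$\frac E{q^2}\to2-y_H-\frac{1-8\nu^2+12\nu^2y_H}{(1+y_H)^2}>0 .$$
Thus $J$ increases initially, and (32) holds for small $\rho$.

**Step 2: basic bounds.** Consider a point $\rho>0$ such that (32) holds on $(0,\rho)$. The non-strict inequalities then hold at $\rho$. By continuity $S>0$. So $J\ge1$ gives $0<p<1$ and $S>1$, and (23) gives
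$$\Omega\le\tfrac14u(1-u).\tag{33}$$
Since $q\le1$ we have $K\ge0$, and hence $0<p\le q$. It follows that
$$K<1,\qquad w^2K\le2z,\qquad\gamma\ge\frac3{2\lambda}>\frac32Y_*>2.79 .\tag{34}$$
The last bound holds because $b$ increases.

If $q=1$, then $1-p=\frac32z\Omega\le\frac3{10}(1-p)$, which is impossible. If $w=0$, then (23) gives $S\le K^2<1$, which is also impossible. Thus $q<1$ and $w>0$.

Now $K>3\Omega\ge2\Omega Z$, so (21) gives
$$2A(p+qz)=K+\tau-2\Omega Z>0.\tag{35}$$
Hence $a$ increases and $0<y\le1$. By (29) and (34),
$$\Delta\ge1+z+z^2-\lambda Y\ge1-\lambda Y_*>0 .\tag{36}$$

**Step 3: the boundary $z=2/5$.** Here (30) and (34) give $\Delta X\le0.552-1.96y$. If $X>0$, then $y<0.29$. Since $\lambda<0.54$, (36) then gives $\Delta>0.86$. So $X<0.65$ in every case. By (28) and (31),
$$bw\dot Z=X\left(z+\frac{w^2K}{2Z}\right)-zZ-\frac{w^2\tau}{2Z}<z\left(0.65\cdot\frac{12}7-\frac75\right)<0 .$$
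This boundary cannot be reached from inside.

**Step 4: the boundary $Y=Y_*$.** Here $\sqrt3/2\le y\le1$. From (29), (30) and (34),
$$\frac{\Delta(X-Y)}{Z^2}<-2y+\frac3{2\gamma}\left(\frac{K^2Y^2}{Z^2}-4\hat m^2\right).\tag{37}$$
Suppose $X\ge Y$, so that the right side is positive. Then $\gamma<3K^2Y^2/(4y)\le3.02K$, and hence $\gamma w^2\le6.04z$. Since $|\hat m|=|N|(a/b)(A-q)$, equation (22) gives
$$|\hat m|\ge|\nu|\frac{y-z}{y+\gamma w^2}\ge|\nu|\left(1-\frac{7.04z}y\right).$$
Thus $4\hat m^2\ge4\nu^2-8\nu^2(7.04z/y)\ge4\nu^2-4.1z$. On the other hand,
$$Y^2-\frac{Y^2}{Z^2}=\frac{Y^2z(2+z)}{(1+z)^2}\ge4.2z\qquad\text{for }z\le\tfrac25 .$$
The bracket in (37) is therefore at most $Y_*^2-4\nu^2=2yY_*$. As $3/(2\gamma)<1/Y_*$, the right side of (37) is negative, a contradiction. Hence $X<Y$.

By (28) and (31),
$$bw\dot Y=(X-Y)\left[y-\frac{w^2(\tau+2KY)}{2Z^2}\right]-w^2\left(\frac\tau Z+\frac{KY^2}{Z^2}\right).$$
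By (21), the square bracket is at least $[y(1-z)-2\Omega w^2]/Z$. This is positive because $\Omega w^2\le z^2/4$. So $\dot Y<0$, and this boundary cannot be reached from inside.

**Step 5: the boundary $J=1$.** Appendix A shows that $E>0$ there. So $\dot J>0$, and this boundary cannot be reached from inside either.

**Step 6: continuation.** Fix a small $\rho_0>0$ and put $a_0=a(\rho_0)$. For $\rho\ge\rho_0$, as long as (32) holds,
$$b_H\le b\le b_H+\rho,\qquad a_0\le a\le2\kappa b,\qquad q\ge p\ge\frac{a_0}{2\kappa b}.\tag{38}$$
Thus $w=z/q$ is bounded on bounded intervals, and so is $A$, by (35). Together with (36), this lets the solution continue past any finite endpoint. Steps 2–5 show that (32) still holds at that endpoint. ∎

## V. Results

### A. Varying $\alpha$ with $N$

**Theorem 1.** *Let $\alpha\ne0$, $b_H>0$ and $|\nu|\le1/4$.*

*(a) If $b_H^4>96\alpha^2(1+\sqrt{1-4\nu^2})$, there is exactly one neutral black hole with horizon radius $b_H$ and $N\kappa=\nu$. The functions $a$ and $b$ increase strictly, $\alpha\phi$ decreases strictly, and $\Sigma=8\alpha\kappa$.*

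*(b) If $96\alpha^2(1-\sqrt{1-4\nu^2})\le b_H^4\le96\alpha^2(1+\sqrt{1-4\nu^2})$, there is none.*

*Proof.* For neutral data, $\Gamma=(1-\lambda Y_*)\big(1-\lambda(2-Y_*)\big)$. In case (b) we have $\Gamma\le0$, which contradicts $\Gamma=\Delta_H^2>0$.

In case (a), uniqueness follows from Lemmas 1 and 2. Lemma 3 gives a global solution with the stated monotonicity. It remains to prove the limits (16). Below, $C$ denotes a positive constant.

By (38), $b\dot b\ge a_0/(2\kappa)$, so $b\to\infty$. By (22), $\gamma w\le\kappa b/a_0+1$. Hence $w=O(b^{-3})$ and $\tau=O(b^{-2})$. Equations (35) and (38) then give $A=O(b)$, so $y=O(b^{-2})$.

Since $K+2q^2\geq1$, the right side of (24) eventually exceeds $1/2$. As $b\le b_H+\rho$, we get $q\ge p\ge1/5$ for large $\rho$. Thus $A$ is bounded, and $y$, $z$ and $q-p$ are $O(b^{-3})$.

Equation (25) now gives $d\ln S/d\ln b\ge1-Cb^{-2}$, so $S\ge b/C$. Hence $\Omega=O(b^{-2})$. Also the increasing function $a=2\kappa bp/S$ is bounded, so it has a finite limit $a_\infty>0$. By (26),
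$$\frac{d}{db}\big[b(1-u)\big]=\left(1-\frac pq\right)(1-u)+O(b^{-2})=O(b^{-2}).$$
So $b(1-u)$ converges, and so does $b(1-q^2)$. In particular $q\to1$.

Finally, (22) gives $b^2\dot\phi=-8\alpha\gamma w/b\to-8\alpha\kappa/a_\infty$, so $\phi$ converges too. The neutral equations are invariant under shifts of $\phi$. We shift $\phi$ and rescale $t$ to obtain (16). ∎

For $N=0$, neutral black holes therefore exist if and only if $b_H^4>192\alpha^2$. A NUT charge lowers this threshold, to $96(1+\sqrt3/2)\alpha^2$ at $|\nu|=1/4$.

*Remark.* For $N=0$, reference [7] reports part of a second numerical branch, on the larger root of (20), with a caution about its accuracy. This root has $\Delta_H<0$. It gives no smooth asymptotically flat solution, even if we drop the requirement $\Delta\neq0$.

To see this, note that $w,q,A,K$ are initially positive. While they remain so, (21) gives $w^2K<2zZ$, and $\gamma>3$. Then $\Delta\le0$ and (29) imply $K^2Y>2Z$, and in particular $y>1+2z$. These inequalities and (21) keep all four quantities positive while $\Delta\le0$. They also make the right side of (30) negative. So $\Delta$ cannot reach zero with $\ddot\phi$ finite, whereas asymptotic flatness requires $\Delta\to1$.

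### B. Varying Electric Charge $Q$

The next three theorems apply the analytic implicit function theorem to the map from data to asymptotic values given by Lemma 2. Each resulting family is analytic in its parameters, and is unique among solutions with nearby data.

**Theorem 2.** *Take any black hole of Theorem 1 and any $\beta$ with $\alpha\beta\ge0$. Alternatively, take $\alpha=0$, any $\beta$, and any neutral solution (2) satisfying (3). Then for all nearby $(\alpha,\beta,b_H,\nu)$ and all sufficiently small $(Q,Q_m)$, there is a black hole with these six parameters.*

*Proof.* The neutral solution has $\alpha\phi>0$ or $\phi=0$, so $h\ge1$ and Lemma 2 applies. Consider the map $(\phi_H,D_H,P_H)\mapsto(\phi(\infty),Q,Q_m)$ at this solution.

A change in $\phi_H$ only shifts $\phi$, so the first column of the Jacobian is $(1,0,0)$. The block $\partial(Q,Q_m)/\partial(D_H,P_H)$ is the fundamental matrix of the traceless linear system (11), so it has determinant one. Hence the Jacobian is invertible, and we may prescribe $\phi(\infty)=0$, $Q$ and $Q_m$. ∎

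### C. Varying $N$ with $Q$

**Theorem 3.** *Let $(M,N,Q,Q_m)$ satisfy (3). For all sufficiently small $\alpha$ and $\beta$, there is a black hole with exactly these four charges.*

*Proof.* At $\alpha=\beta=0$ the solution is (2), with constant $\phi$ and
$$D+iP=(Q+iQ_m)\,\frac{r-iN}{r+iN}.\tag{39}$$
Its five horizon values $(b_H,\nu,\phi_H,D_H,P_H)$ are analytic functions of the five quantities $(M,N,\phi(\infty),Q,Q_m)$. The map of Lemma 2, followed by the rescaling of $t$, is an analytic left inverse of this map. Its Jacobian is therefore invertible, and the implicit function theorem applies with $\alpha,\beta$ as parameters. ∎

In particular, the expansion of the fields in powers of $\alpha$ and $\beta$ about any non-extremal charged Taub-NUT solution converges, at each $\rho$, for small couplings.

### D. Varying $\beta$

**Theorem 4.** *Fix any $Q\ne0$ and any $\beta,\phi_H$ with $\beta\phi_H>0$. For all sufficiently small $\alpha$ and $\nu$, there is a black hole with electric charge $Q$, no magnetic charge, horizon scalar $\phi_H$ and $N\kappa=\nu$.*

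*Proof.* First take $\alpha=N=P=0$ and $D=Q$. We use the harmonic coordinate $d\sigma=d\rho/(ab^2)$ [13]. Write $\psi=\ln a$, and let a prime denote $d/d\sigma$. The field equations become
$$\psi''=Ue^{2\psi},\qquad h''=-\frac{64\beta^2}h\psi'',\qquad(\ln ab)''=a^2b^2,$$
$$[(\ln ab)']^2-a^2b^2=\psi'^2+\tfrac12\phi'^2-Ue^{2\psi}.$$
The first two equations form a closed system. Start it from a local solution of Lemma 1 with the given $Q$ and $\phi_H$. As $\sigma\to-\infty$, we have $h\to h_H>1$, $h'\to0$ and $\psi-c\sigma\to\psi_0$ for some $c>0$. Both sides of the constraint equal $c^2$.

While $h>0$, it is decreasing and concave, and two integrations give
$$h_H-h\ge\frac{64\beta^2}{h_H}(\psi-c\sigma-\psi_0)\geq0.$$
So the solution cannot blow up while $h\ge1$. Hence $h$ reaches $1$ at a finite $\sigma_1$, with $h'(\sigma_1)<0$.

For $\sigma_\infty$ near $\sigma_1$, keep $\psi$ and $h$, and define $b$ by
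$$ab=\frac c{\sinh[c(\sigma_\infty-\sigma)]}.$$
This solves the remaining equations. The horizon is regular, because $\psi-c\sigma$, $h$ and $b$ are analytic in $e^{2c\sigma}$, and its radius is $b_H=2ce^{-c\sigma_\infty-\psi_0}$. At $\sigma=\sigma_\infty$, the function $1/b$ is analytic with a simple zero, and $\dot b=-(1/b)'/a\to1$. So Lemma 2 applies.

The choice $\sigma_\infty=\sigma_1$ gives $\phi(\infty)=0$. Varying $\sigma_\infty$ shows that $\partial\phi(\infty)/\partial b_H\ne0$. At $\nu=0$ the fluxes are constant, so the Jacobian of $(b_H,D_H,P_H)\mapsto(\phi(\infty),Q,Q_m)$ is triangular and invertible. The implicit function theorem, with $\alpha,\nu$ as parameters, completes the proof. ∎

### E. Scalar Charge

We integrate (10) over the exterior, using $W(0)=\kappa$ and $W(\infty)=0$. Every black hole then satisfies
$$\Sigma=8\alpha\kappa+2\beta\int_0^\infty\left(\frac{D^2}{h^2}-P^2\right)\frac{a\,d\rho}{b^2}.\tag{40}$$
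For $\beta=0$, this shows that the relation $\Sigma=8\alpha\kappa$ of Prabhu and Stein [14] is unchanged by NUT, electric and magnetic charges.

For the solutions of Theorem 3, inserting (39) gives
$$\Sigma=\frac{8\alpha(r_H-M)}{r_H^2+N^2}+2\beta r_H\,\mathrm{Re}\left[\left(\frac{Q+iQ_m}{r_H+iN}\right)^2\right]+O(\alpha^2+\beta^2),\tag{41}$$
where $r_H$ refers to (2). In that family $\Sigma$ is a function of $M,N,Q,Q_m$ and the couplings, so the hair is secondary.

## VI. Conclusions

We have proved that EMsGB gravity has NUT black holes with scalar hair. For neutral solutions with $|N|\kappa\le1/4$, the branch that starts at Taub-NUT extends all the way to the coupling at which the horizon equation degenerates, with no singularity appearing outside the horizon. Charged solutions exist near this branch when $\alpha\beta\ge0$, near every non-extremal charged Taub-NUT solution, and near static solutions with arbitrarily strong scalar-Maxwell coupling.

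Several questions remain. The neighbourhoods in Theorems 2–4 are not explicit, so we do not certify the particular parameter values explored in [8]. The number $1/4$ comes from our estimates, and we do not claim it is optimal. For $N\ne0$, the horizon equation has real roots again when $b_H^4<96\alpha^2(1-\sqrt{1-4\nu^2})$, and we have not decided whether these give black holes. We have also not studied stability or the interior.

## Appendix A: The Boundary $J=1$

We show that $E>0$ when $J=1$, using the bounds of Step 2. Put $s=p/q\in(0,1)$ and $\eta=w/q$. Then
$$s=1-\tfrac12\eta K,\qquad 2\tau/q^2=\gamma\eta^2,\qquad \eta\ge z.$$
We also have $(q-p)^2=\tau K^2/(2\gamma)\le\tau/5$. With $n_+=\max(n,0)$, equations (27) and (33) give
$$\frac E{q^2(1-u)}\ge2Y-s^2\left(1+\frac{n_+}4\right)-\gamma\eta^2\chi,\qquad\chi=\frac{1-7u/5}{1-u}.\tag{A1}$$

**Case $5/7\le u\le6/7$.** Here $\chi\le0$ and $n_+\le\frac{16}7+\frac85<4$. The right side of (A1) is positive.

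**Case $u>6/7$.** Here $\chi\le-7/5$ and $n_+\le3+6z$. The right side of (A1) is at least $\frac14-\frac32z+3.9z^2$. This quadratic has negative discriminant, so it is positive.

**Case $u<5/7$.** We first bound $\eta$. Since $K-2\Omega Z\ge1-q^2$, $K\le1$ and $p\le q$, equation (23) gives
$$S\ge1+q^2\big[\gamma\eta(1+s)-2Y\big]+\big[q^4-\Omega(7q^2-3)\big].$$
At fixed $\Omega\le u/4$, the last bracket increases with $q^2$ for $q^2\ge u$. By (33) and $(1-u)(7u-3)\le4/7$, it is therefore at least $u^2-u/7$.

On the other hand, $J=1$ gives
$$S=(1-u)^{-1/2}\le1+\tfrac12u+1.01u^2 .$$
This inequality holds at $u=5/7$, and hence for smaller $u$, because all Taylor coefficients of $(1-u)^{-1/2}$ are positive. Combining the two bounds, we obtain
$$\gamma\eta\le L(Y,s)=\frac{2Y+\frac23s^2}{1+s}.\tag{A2}$$
Since $\eta\ge2(1-s)$ and $\gamma>3Y/2$, (A2) implies $s^2>Y/(3Y+\frac23)>\frac14$. It also gives $\gamma\eta^2\le L^2/2.79$.

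From their definitions, $\chi\le\bar\chi$ and $n_+\le\bar n$, where
$$(\bar\chi,\bar n)=\begin{cases}\left(1,\ \tfrac12+\tfrac72y\right),&u\le\tfrac12,\\[2pt] \left(\tfrac35,\ \tfrac{12}5\right),&\tfrac12\le u<\tfrac57.\end{cases}$$
By (A1), it suffices to show that
$$\Phi=\frac{\bar\chi L^2}{2.79}+s^2\left(1+\frac{\bar n}4\right)-2Y<0\qquad\text{for }1\le Y\le2,\quad \tfrac12\le s\le1 .$$
The function $L=\frac23(s-1)+(2Y+\frac23)/(1+s)$ is positive, affine in $Y$ and convex in $s$. So $\Phi$ is convex in each variable separately, and its maximum is attained at a corner. The table gives $L$ and upper bounds for the other quantities.

| $(Y,s)$ | $(1,\frac12)$ | $(1,1)$ | $(2,\frac12)$ | $(2,1)$ |
|---|---|---|---|---|
| $L$ | $13/9$ | $4/3$ | $25/9$ | $7/3$ |
| $L^2/2.79$ | $0.75$ | $0.64$ | $2.77$ | $1.96$ |
| $\Phi$ for $u\le\frac12$ | $-0.96$ | $-0.23$ | $-0.73$ | $-0.04$ |
| $\Phi$ for $\frac12\le u<\frac57$ | $-1.15$ | $-0.016$ | $-1.93$ | $-1.22$ |

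All bounds on $\Phi$ are negative, so $E>0$. ∎

## References

[1] A. H. Taub, Ann. Math. **53**, 472 (1951); E. Newman, L. Tamburino and T. Unti, J. Math. Phys. **4**, 915 (1963); D. R. Brill, Phys. Rev. **133**, B845 (1964).

[2] S. W. Hawking, Phys. Lett. A **60**, 81 (1977).

[3] P. Kanti, N. E. Mavromatos, J. Rizos, K. Tamvakis and E. Winstanley, Phys. Rev. D **54**, 5049 (1996).

[4] T. P. Sotiriou and S.-Y. Zhou, Phys. Rev. D **90**, 124063 (2014), arXiv:1408.1698.

[5] F.-L. Julié and E. Berti, arXiv:1909.05258.

[6] C. L. Hunter and D. J. Smith, arXiv:2010.10312.

[7] A. Brandelet, Y. Brihaye, T. Delsate and L. Ducobu, arXiv:1705.06145.

[8] M. Butler and A. M. Ghezelbash, arXiv:2310.04568.

[9] Y. Brihaye, C. Herdeiro and E. Radu, Phys. Lett. B **788**, 295 (2019), arXiv:1810.09560.

[10] H.-S. Liu and L. Zhang, arXiv:2407.08208; L. Zhang and H.-S. Liu, arXiv:2603.18562.

[11] J. A. Smoller, A. G. Wasserman and S.-T. Yau, Commun. Math. Phys. **154**, 377 (1993); P. Breitenlohner, P. Forgács and D. Maison, Commun. Math. Phys. **163**, 141 (1994).

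[12] E. Hille, *Ordinary Differential Equations in the Complex Domain* (Wiley, New York, 1976).

[13] K. A. Bronnikov, Acta Phys. Pol. B **4**, 251 (1973).

[14] K. Prabhu and L. C. Stein, arXiv:1805.02668.
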